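\documentclass[pra,aps,twocolumn,floatfix,nofootinbib,10pt]{revtex4-2}

\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\vec}{\bm}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}

\begin{document}

\title{Exact stability criteria for traveling supersolid stripes in spin-orbit-coupled Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive stability criteria for traveling stripes in a spin-orbit-coupled Bose gas. They hold at arbitrary Raman coupling, detuning, interaction strength, and population imbalance, and cover every Bogoliubov band at every three-dimensional quasimomentum. For a stripe pattern that locally minimizes the energy among Bloch waves, the second derivatives of the equation of state define a window of velocities. The pattern is energetically stable if the fringe velocity lies inside the window and unstable if it lies outside. Hence no roton-like, period-doubling, or transverse instability can come first. Past this threshold, the spectrum stays real as long as the window is open and an inequality holds at a single wave number, whereas the closing of the window generically causes a dynamical instability. At weak Raman coupling we obtain both thresholds in closed form, and we show that fast stripes decay through a zone-edge instability.
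\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The stripe phase of a Bose-Einstein condensate (BEC) with Raman-induced spin-orbit coupling~\cite{Lin2011,Ho2011,Li2012} is one of the few supersolids available in the laboratory~\cite{Li2017,Putra2020,Chisholm2026}. Its excitations form a band structure with two gapless branches~\cite{Li2013,Martone2021}. Besides the ground state, the system supports stripes with a non-optimal period~\cite{Xia2023} and stripes that carry a supercurrent~\cite{Lyu2024}. Martone and Shlyapnikov~\cite{MS} recently constructed a third family, in which an imbalance between the two dressed spin states makes the fringes travel with respect to the Raman lasers.

What is known about the stability of these states comes from numerical diagonalization. In Ref.~\cite{MS} the spectrum was computed for quasimomenta along the direction of motion, for one choice of interactions and two Raman couplings. An energetic instability appeared at large imbalance, followed at the larger coupling by a dynamical one. Both started at long wavelengths, as did the instability found in Ref.~\cite{Xia2023}.

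Long waves are described by hydrodynamics, which has recently been formulated for spin-orbit-coupled stripes and applied to the sound modes of the ground state~\cite{Poli2026} (see Ref.~\cite{Madhusudan2026} for dipolar mixtures). For general periodic waves, the corresponding tool is Whitham's modulation theory~\cite{Whitham}. It is known to give \textit{necessary} conditions for stability~\cite{Benzoni2014,Audiard2022}, and similar conditions are used for condensates in optical lattices~\cite{Machholm2003}. They say nothing about wavelengths comparable to the fringe spacing, where one may expect rotons or period doubling.

In this work we show that, for spin-orbit-coupled stripes, the long-wavelength condition for energetic stability is also \textit{sufficient}. A $4\times4$ matrix built from the equation of state thus decides the energetic stability of all bands at all quasimomenta. For energetically unstable stripes, the same matrix and one check at a single wave number guarantee that the whole spectrum is real. No small parameter and no truncation of the harmonics is involved, and the criteria apply to all three families above.

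The derivation rests on an identity: on half a stripe period, the Bogoliubov energy is an affine function of $\tan^2(\pi k_x/2k_1)$, where $k_x$ is the quasimomentum and $2k_1$ the stripe wave vector. We borrow two ideas to obtain it. Cutting a configuration into pieces and reflecting each piece is a standard way of proving the periodicity of one-dimensional minimizers~\cite{Muller1993,Giuliani2009}. Factoring zero modes out of a second variation goes back to Jacobi. The two can be combined here because the number of broken symmetries equals the number of spin components.

The model is recalled in Sec.~\ref{sec:model}, and the equation of state is introduced in Sec.~\ref{sec:eos}. The criteria are stated in Sec.~\ref{sec:criteria} and derived in Sec.~\ref{sec:derivation}. Section~\ref{sec:limits} works them out for weak Raman coupling and for weak interactions. We comment on experiments in Sec.~\ref{sec:exp} and conclude in Sec.~\ref{sec:concl}. Three appendices contain the remaining technical steps.

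\section{The model}
\label{sec:model}

We set $\hbar$ and the atomic mass to one. The two-component order parameter obeys the Gross-Pitaevskii equation
\begin{equation}
\mi\partial_t\Psi=\left(h_{\mathrm{SO}}+g_{dd}\,n+g_{ss}\,s_z\sigma_z\right)\Psi\,,
\label{eq:gp}
\end{equation}
with $n=\Psi^\dagger\Psi$, $s_z=\Psi^\dagger\sigma_z\Psi$, and
\begin{equation}
h_{\mathrm{SO}}=\frac{(p_x-k_R\sigma_z)^2+p_\perp^2}{2}+\frac{\Omega_R}{2}\sigma_x+\frac{\delta_R}{2}\sigma_z\,.
\end{equation}
Here $\Omega_R$ and $\delta_R$ are the Raman coupling and detuning, and $E_R=k_R^2/2$ is the recoil energy. The energy density is $\Psi^\dagger h_{\mathrm{SO}}\Psi+(g_{dd}n^2+g_{ss}s_z^2)/2$. Energy, particle number, and canonical momentum are conserved. All our statements refer to this mean-field model in infinite space.

\section{Traveling stripes and their equation of state}
\label{sec:eos}

We first specify the states to which the criteria apply (Sec.~\ref{subsec:bloch}). We then define the matrix that controls their stability (Sec.~\ref{subsec:window}).

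\subsection{Bloch-wave solutions}
\label{subsec:bloch}

Following Ref.~\cite{MS}, a traveling stripe is written as
\begin{equation}
\Psi=\me^{\mi(k_cx-\mu_dt)}\psi(x-vt)\,,\quad
\psi(x)=\sum_{m\ \mathrm{odd}}\psi_m\me^{\mi mk_1x}\,.
\label{eq:ansatz}
\end{equation}
From now on $x$ denotes the comoving coordinate. We collect the wave vectors in $\kappa=(k_c,k_1)$. The average particle and dressed spin densities are collected in $\rho=(\bar n,\bar s)$, where
\begin{equation}
\bar n=\sum_m\psi_m^\dagger\psi_m\,,\qquad \bar s=\sum_m m\,\psi_m^\dagger\psi_m\,.
\end{equation}
The imbalance is $s_p=\bar s/\bar n$. Let $\mathcal{E}(\psi,\kappa)$ be the average energy density of the state~\eqref{eq:ansatz}. This state solves Eq.~\eqref{eq:gp} if
\begin{equation}
\mathcal{E}-\mu_d\bar n-\mu_s\bar s\,,\qquad \mu_s=k_1v\,,
\label{eq:grand}
\end{equation}
is stationary with respect to the $\psi_m$'s. In terms of the operators
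\begin{equation}
D=k_c-\mi\partial_x-k_R\sigma_z\,,\qquad \cD=\mi(D-v)\,,
\end{equation}
the stationarity condition reads
\begin{equation}
\left(-\tfrac12\cD^2+\cV\right)\psi=0\,,
\label{eq:stat}
\end{equation}
with
\begin{equation}
\begin{split}
\cV(x)={}&\tfrac12\Omega_R\sigma_x+\tfrac12\delta_R\sigma_z+g_{dd}n+g_{ss}s_z\sigma_z\\
&-\mu_d+v(k_c-k_R\sigma_z)-\tfrac12v^2\,.
\end{split}
\end{equation}

Equation~\eqref{eq:stat} is invariant under $\psi(x)\to\psi^*(-x)$. We call a sum of odd harmonics \textit{even} if its Fourier coefficients are real, and \textit{odd} if they are imaginary. We consider even $\psi$. The solutions of Ref.~\cite{MS} take this form for a suitable choice of phase and origin. The scalar product is $(f,g)=\sum_mf_m^\dagger g_m$.

Under $\psi\to\psi+\chi$, the second-order change of the functional~\eqref{eq:grand} is the spatial average of
\begin{equation}
\begin{split}
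q(\chi)={}&\tfrac12|\cD\chi|^2+\chi^\dagger\cV\chi+2g_{dd}(\Re\psi^\dagger\chi)^2\\
&+2g_{ss}(\Re\psi^\dagger\sigma_z\chi)^2\,.
\end{split}
\label{eq:q}
\end{equation}
For even $f$ we write the averages of $q(f)$ and $q(\mi f)$ as $(f,L_+f)$ and $(f,L_-f)$. This defines two real symmetric matrices $L_\pm$ acting on the Fourier coefficients. We also introduce
\begin{equation}
Y_d=\psi\,,\qquad Y_s=-\mi\psi'/k_1\,,\qquad Z_{d,s}=\mi Y_{d,s}\,.
\end{equation}
For $\theta\in\mathbb{R}^2$ we write $Y\theta=\theta_dY_d+\theta_sY_s$, and likewise $Z\theta$. The odd functions $Z_d$ and $Z_s$ are the zero modes of phase rotations and translations. An even variation $f$ changes the densities by $\delta\rho_i=2(Y_i,f)$, with $i=d,s$.

We call a stripe \textit{regular} if it is a nondegenerate local minimum of $\mathcal{E}$ at fixed $\rho$ and $\kappa$. Explicitly, this means that:
\begin{enumerate}
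\renewcommand{\labelenumi}{\arabic{enumi})}
\item $Y_d$ and $Y_s$ are linearly independent;
\item $L_+$ and $L_-$ are positive definite on the vectors orthogonal to both.
\end{enumerate}
This is our only standing assumption. It describes the states that the variational method of Ref.~\cite{MS} is designed to find, and it involves no perturbation with nonzero quasimomentum. We verify it in two limits in Sec.~\ref{sec:limits}.

\subsection{Stability matrix and velocity window}
\label{subsec:window}

A regular stripe belongs to an analytic family of regular stripes (Appendix~\ref{app:family}). Their energy density $\bar\varepsilon(\rho,\kappa)$ is the equation of state. Its first derivatives are the chemical potentials and the average currents. In Ref.~\cite{MS} the currents $\partial\bar\varepsilon/\partial\kappa$ are set to zero, but we need not require this. The second derivatives form the $2\times2$ matrices
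\begin{equation}
\sM_{ij}=\frac{\partial^2\bar\varepsilon}{\partial\rho_i\partial\rho_j}\,,\;\;
\sB_{ij}=\frac{\partial^2\bar\varepsilon}{\partial\rho_i\partial\kappa_j}\,,\;\;
\sK_{ij}=\frac{\partial^2\bar\varepsilon}{\partial\kappa_i\partial\kappa_j}\,.
\end{equation}
For each real velocity $u$ we define
\begin{equation}
\sS(u)=\begin{pmatrix}\sM&\sB-u\\ \sB^T-u&\sK\end{pmatrix}.
\label{eq:S}
\end{equation}
The \textit{window} is the set of $u$ for which $\sS(u)$ is positive definite. We say that it is \textit{open} if this set is nonempty, and \textit{closed} if $\sS(u)$ has a negative eigenvalue for every $u$.

The only other possibility is that $\sS(u)\geq0$ for exactly one $u$. Indeed, suppose this holds at two velocities. A null vector at their midpoint would be annihilated by both matrices, and hence by their difference, which is invertible. The midpoint therefore lies in the window.

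Since $\sS$ is affine in $u$, an open window is an interval $(u_-,u_+)$. It is bounded because positivity requires $(u-\sB_{dd})^2<\sM_{dd}\sK_{dd}$.

The matrix~\eqref{eq:S} is related to the following quadratic form of an even function $f$ and a vector $\delta\kappa\in\mathbb{R}^2$:
\begin{equation}
\begin{split}
\cG_u(f,\delta\kappa)={}&(f,L_+f)+2\big(Y\delta\kappa,(D-u)f\big)\\
&+\tfrac12(Y\delta\kappa,Y\delta\kappa)\,.
\end{split}
\label{eq:G}
\end{equation}
As shown in Appendix~\ref{app:family}, minimizing over $f$ at fixed $\delta\rho$ gives
\begin{equation}
\min_f\cG_u(f,\delta\kappa)=\frac12
\begin{pmatrix}\delta\rho\\ \delta\kappa\end{pmatrix}^{\!T}\sS(u)
\begin{pmatrix}\delta\rho\\ \delta\kappa\end{pmatrix}.
\label{eq:GS}
\end{equation}
For a regular stripe, $\cG_u$ is therefore positive definite exactly when $u$ lies in the window.

\section{Excitation spectrum and stability criteria}
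\label{sec:criteria}

In this section we put the Bogoliubov problem in a convenient form (Sec.~\ref{subsec:bogo}) and give its long-wavelength limit (Sec.~\ref{subsec:sound}). We then state the main results (Sec.~\ref{subsec:results}).

\subsection{Bogoliubov theory}
\label{subsec:bogo}

In the comoving frame we perturb $\psi$ by
\begin{equation}
\sum_m\me^{\mi mk_1x}\left[U_m\me^{\mi(\vec k\cdot\vec r-\omega t)}+V_m^*\me^{-\mi(\vec k\cdot\vec r-\omega^*t)}\right],
\end{equation}
with $|k_x|\leq k_1$ and arbitrary $\vec k_\perp$. Set $a=(U+V)/\sqrt2$, $b=(U-V)/\sqrt2$, and $w=(a,b)^T$. The linearized equation becomes $\cH(\vec k)w=\omega\eta w$, where
\begin{equation}
\cH(\vec k)=\begin{pmatrix}L_++|\vec k|^2/2&k_x(D-v)\\ k_x(D-v)&L_-+|\vec k|^2/2\end{pmatrix}
\label{eq:H}
\end{equation}
and $\eta$ exchanges $a$ and $b$. The norm of a mode is $(w,\eta w)$. A stripe is \textit{energetically stable} if $\cH(\vec k)\geq0$ for all $\vec k$, and \textit{dynamically stable} if all frequencies are real. We write $\cH(k)$ when $\vec k=k\hat{\vec e}_x$.

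We shall use four elementary properties (see, e.g., Ref.~\cite{Kapitula} for background).
\begin{enumerate}
\renewcommand{\labelenumi}{\arabic{enumi})}
\item If $\cH(\vec k)+\lambda\eta\geq0$ for some real $\lambda$, all frequencies at $\vec k$ are real. Indeed, a mode with nonreal $\omega$ has zero norm. It would then be annihilated by $\cH+\lambda\eta$, which gives $\omega=-\lambda$.
\item One has $\cH(\vec k)=\cH(k_x)+k_\perp^2/2$, and $b\to-b$ maps $\cH(k)+\lambda\eta$ to $\cH(-k)-\lambda\eta$. Positivity thus needs to be established only for $\vec k_\perp=0$ and $0\leq k\leq k_1$.
\item Suppose that $\cH(k)>0$, and let $\omega_1(\pm k)$ be the lowest positive frequencies at $\pm k$. The eigenvalues of $\cH^{-1/2}\eta\cH^{-1/2}$ are the inverse frequencies. Hence $\cH(k)+\lambda\eta>0$ if and only if $-\omega_1(k)<\lambda<\omega_1(-k)$.
\item The operator $\cH+\lambda\eta$ is real and has discrete spectrum. Its positivity can be tested on real $w$, and strict positivity survives small changes of all parameters.
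\end{enumerate}

\subsection{Sound velocities}
\label{subsec:sound}

Let $\vartheta$ be the angle between $\vec k$ and the $x$ axis, and define the positive matrix $\sN_{ij}=(Y_i,Y_j)$. Each root $c$ of the quartic equation
\begin{equation}
\det\begin{pmatrix}\sM&\sB\cos\vartheta-c\\ \sB^T\cos\vartheta-c&\;\sK\cos^2\vartheta+\sN\sin^2\vartheta\end{pmatrix}=0
\label{eq:sound}
\end{equation}
is the limit of $(\omega+vk_x)/|\vec k|$ along a Bogoliubov branch as $\vec k\to0$. It is therefore a sound velocity in the laboratory frame. This is the expected hydrodynamic result~\cite{Whitham,Benzoni2014,Poli2026}, which we derive from Eq.~\eqref{eq:H} in Appendix~\ref{app:sound}.

For $\vartheta=0$, Eq.~\eqref{eq:sound} reads $\det\sS(c)=0$. If the window is open, both eigenvalues of $\sM-(\sB-u)\sK^{-1}(\sB-u)^T$ are positive inside it and tend to $-\infty$ for $u\to\pm\infty$. There are then two real roots on each side, so $u_\pm$ are the two middle roots. The spin sound velocities in the comoving frame, computed numerically in Ref.~\cite{MS}, are
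\begin{equation}
c_{1,+}=u_+-v\,,\qquad c_{1,-}=v-u_-\,.
\label{eq:c1}
\end{equation}

\subsection{Stability criteria}
\label{subsec:results}

Let $\ell=\pi/2k_1$ be half the fringe spacing, and set
\begin{equation}
\lambda_u(k)=(v-u)\,\frac{\tan k\ell}{\ell}\,.
\end{equation}
The following statements hold for every regular stripe.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item \textit{Energetic stability.} If $\sS(v)>0$, then $\cH(\vec k)>0$ for all $\vec k\neq0$, and $\cH(0)$ is positive apart from the two Goldstone modes. If $\sS(v)$ has a negative eigenvalue, so does $\cH(k)$ for all small $k\neq0$.

\item \textit{Location of the negative-energy modes.} Suppose that the window is open and $\cH(k_*)>0$ for one $k_*\in(0,k_1)$. Then $\cH(\vec k)>0$ whenever $k_*\leq|k_x|\leq k_1$.

\item \textit{Dynamical stability.} Suppose in addition that, for some $u$ in the window,
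\begin{equation}
-\omega_1(k_*)<\lambda_u(k_*)<\omega_1(-k_*)\,.
\label{eq:check}
\end{equation}
Then all frequencies are real at all $\vec k$.

\item \textit{Vicinity of the energetic threshold.} Every energetically stable stripe, marginal ones included, has a neighborhood in parameter space where an open window alone implies dynamical stability.

\item \textit{Dynamical instability.} If $\sM$ has a negative eigenvalue, long waves with $\vec k$ parallel to the fringes grow exponentially. If $\sM>0$ and the window is closed, long waves grow in some direction, unless the accidental degeneracy specified below Eq.~\eqref{eq:T} occurs.
\end{enumerate}

Consider any family of regular stripes that starts with $\sS(v)>0$. By (a), no instability of any kind can occur before
\begin{equation}
\det\left[\sM-(\sB-v)\sK^{-1}(\sB-v)^T\right]=0\,,
\label{eq:landau}
\end{equation}
that is, before one of the velocities~\eqref{eq:c1} vanishes. If $v$ then leaves a window that is still open, the stripe becomes energetically unstable. By (b), the values of $k>0$ at which positivity fails form a single interval attached to the zone center. By (d), the stripe remains dynamically stable over a further finite range of parameters. As long as Eq.~\eqref{eq:check} can be met, this range extends until the window shrinks to a point, where $c_{1,+}=-c_{1,-}$. This accounts for the sequence of instabilities observed in Ref.~\cite{MS}.

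For the stripes of Ref.~\cite{MS} the energy is minimized also over $\kappa$, so that $\sK>0$ in the nondegenerate case. The resulting function of $\bar n$ and $\bar s$ has the Hessian $\sM-\sB\sK^{-1}\sB^T$. This Hessian is positive exactly when $u=0$ lies in the window. Taking $k_*=k_1/2$ in (c), we find that such a stripe is dynamically stable if $\cH(k_1/2)>0$ and
\begin{equation}
\omega_1(\pm k_1/2)>\frac{2}{\pi}\,|\mu_s|\,.
\end{equation}
Condition~\eqref{eq:check} thus asks that the fringes be slow on the scale of the lowest band. Some condition of this kind is unavoidable, as Sec.~\ref{subsec:raman} will show.

For $g_{dd},g_{ss}\geq0$ it can be tested without solving the Bogoliubov problem. Drop the last two terms of Eq.~\eqref{eq:q}, and replace $\cV$ by the constant matrix $\cV_{\min}$ obtained by minimizing its diagonal entries over $x$. Let $\gamma(k)$ be the lowest eigenvalue, over all odd $m$, of the $2\times2$ matrices
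\begin{equation}
\tfrac12(k_c+mk_1+k-k_R\sigma_z-v)^2+\cV_{\min}\,.
\end{equation}
Then $(w,\cH(k)w)\geq\gamma(k)(U,U)+\gamma(-k)(V,V)$. If $\gamma(\pm k_*)>0$, it follows that $\cH(k_*)>0$ and $\omega_1(\pm k_*)\geq\gamma(\pm k_*)$.

\section{Derivation of the criteria}
\label{sec:derivation}

We first show that any perturbation on half a period can be read as a variation within the Ansatz~\eqref{eq:ansatz} (Sec.~\ref{subsec:half}). This makes the dependence on the quasimomentum explicit (Sec.~\ref{subsec:affine}), and the criteria follow (Sec.~\ref{subsec:proofs}).

\subsection{Perturbations on half a period}
\label{subsec:half}

Angular brackets denote the average over $0\leq x\leq\ell$. For a spinor $\chi$ on this interval, with square-integrable derivative, we define real two-component vectors by
\begin{equation}
\chi(0)=R_0+\mi I_0\,,\qquad \chi(\ell)=\mi\,(R_\ell+\mi I_\ell)\,.
\end{equation}
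Even functions have $I=0$ at both ends, and odd functions have $R=0$. Conversely, any $\chi$ with $I_0=I_\ell=0$ extends continuously to an even function through $\chi(-x)=\chi^*(x)$ and $\chi(x+2\ell)=-\chi(x)$.

The operator $\cD$ exchanges even and odd functions. If $f$ and $g$ have the same parity, then $q(f)$ and $\Re f^\dagger g$ are symmetric under $x\to-x$. Their averages over half a period thus equal their full averages.

Let $q(\chi,\xi)$ be the symmetric real-bilinear form associated with Eq.~\eqref{eq:q}. The zero modes solve the linearization of Eq.~\eqref{eq:stat}. Hence, for any spinor $\xi(x)$ and real function $\phi(x)$,
\begin{subequations}
\label{eq:jacobi}
\begin{align}
q(Z_i,\xi)&=\tfrac12\partial_x\Re\left[(\cD Z_i)^\dagger\xi\right],\label{eq:jacobi1}\\
q(\phi Z_i,\xi)&=q(Z_i,\phi\xi)+\phi'\,W(Z_i,\xi)\,,
\end{align}
\end{subequations}
where
\begin{equation}
W(Z,\xi)=\tfrac12\Re\left[Z^\dagger\cD\xi-(\cD Z)^\dagger\xi\right].
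\end{equation}
By Eq.~\eqref{eq:jacobi1}, $W(Z_i,Z_j)$ is constant in $x$. It vanishes at $x=0$ because $Z$ is odd and $\cD Z$ is even. Therefore
\begin{equation}
W(Z_i,\phi Z_j)=\tfrac12\phi'\Re Z_i^\dagger Z_j\,.
\label{eq:WZZ}
\end{equation}
For even $f$, integration by parts gives
\begin{equation}
\langle W(Z_i,f)\rangle=\big(Y_i,(D-v)f\big)\,.
\label{eq:WZf}
\end{equation}

Now take
\begin{equation}
\chi=f+Z\theta(x)\,,
\label{eq:split}
\end{equation}
with $f$ even and $\theta(x)\in\mathbb{R}^2$ affine in $x$. We write $q(\chi)=q(f)+q(Z\theta,2f+Z\theta)$ and use Eqs.~\eqref{eq:jacobi}, \eqref{eq:WZZ}, and~\eqref{eq:WZf}. The result is
\begin{equation}
\langle q(\chi)\rangle=\cG_v(f,\theta')+\frac1\ell\Big[\sum_i\theta_i\,R(\cD Z_i)\cdot R(\chi)\Big]_0^\ell\,.
\label{eq:half}
\end{equation}

If the window is open, \textit{every} $\chi$ has a unique decomposition~\eqref{eq:split}. To see this, it suffices to show that $I(Z_d)$ and $I(Z_s)$ form a basis of $\mathbb{R}^2$ at each end. The two conditions $I(Z\theta)=I(\chi)$ then fix $\theta(0)$ and $\theta(\ell)$.

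Suppose instead that $Z\alpha$ vanishes at one end for some $\alpha\neq0$, and let $x_0$ be the other end. Take $\theta=(x-x_0)\alpha$ and $f=-Z\theta$. This $f$ vanishes at both ends, so it extends to an even function. Equation~\eqref{eq:half} with $\chi=0$ gives $\cG_v(f,\alpha)=0$. Moreover, $\Re(Y\alpha)^\dagger f=0$ at every point. Thus $\cG_u(f,\alpha)=0$ for all $u$, which is impossible for an open window.

In the rest of the derivation of (a)--(c) the window is open, except where we prove instability. We write $\cG_u[\chi]=\cG_u(f,\theta')$. This quantity does not change when a zero mode $Z\alpha$ with constant $\alpha$ is added to $\chi$. Note also that the boundary term in Eq.~\eqref{eq:half} is, at each end, a bilinear form in $I(\chi)$ and $R(\chi)$.

\subsection{Dependence on the quasimomentum}
\label{subsec:affine}

Let $0<k\leq k_1$ and let $w$ be real, so that $a$ and $b$ are the coefficients of two even functions. On $[0,\ell]$ define
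\begin{equation}
\begin{split}
e(x)&=a(x)\cos kx+\mi b(x)\sin kx\,,\\
o(x)&=-a(x)\sin kx+\mi b(x)\cos kx\,.
\end{split}
\label{eq:rot}
\end{equation}
This is a rotation of the pair $(a,\mi b)$. It preserves the sum of the terms of $q$ without derivatives, and it gives $\Im e^\dagger o=\Re a^\dagger b$. The derivatives of the rotation angle produce exactly the $k$-dependent terms of Eq.~\eqref{eq:H}. Hence
\begin{equation}
\big(w,[\cH(k)+\lambda\eta]w\big)=\big\langle q(e)+q(o)+2\lambda\Im e^\dagger o\big\rangle\,.
\end{equation}
The end values satisfy $I_0(e)=R_0(o)=0$ and
\begin{equation}
\begin{aligned}
R_\ell(e)&=r\cos k\ell\,,&I_\ell(e)&=r'\sin k\ell\,,\\
R_\ell(o)&=-r\sin k\ell\,,&I_\ell(o)&=r'\cos k\ell\,,
\end{aligned}
\label{eq:bc}
\end{equation}
where $r=R_\ell(a)$ and $r'=I_\ell(\mi b)$. Inverting the rotation shows that every pair $(e,o)$ with such end values comes from a unique $w$.

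We now apply Eq.~\eqref{eq:half} to $e$ and to $o$. The boundary terms at $x=0$ vanish, and by Eq.~\eqref{eq:bc} those at $x=\ell$ cancel each other. We obtain
\begin{equation}
\big(w,[\cH(k)+\lambda\eta]w\big)=\cG_v[e]+\cG_v[o]+2\lambda\langle\Im e^\dagger o\rangle\,.
\label{eq:sum}
\end{equation}

For $k<k_1$ the quasimomentum can be removed from the end conditions. Put $\tau=\tan k\ell$. Since $I_0(e)=0$, the decomposition of $e$ has the form $e=f+xZ\delta\kappa$. Define $h$ by
\begin{equation}
o=\frac{\ell}{\tau}Z\delta\kappa-\tau h\,.
\end{equation}
The end conditions become
\begin{equation}
I_0(e)=R_0(h)=I_\ell(h)=0\,,\qquad R_\ell(h)=R_\ell(e)\,,
\label{eq:domain}
\end{equation}
and no longer involve $k$.

We have $\cG_v[o]=\tau^2\cG_v[h]$ and $\langle\Im e^\dagger Z\delta\kappa\rangle=(Y\delta\kappa,f)$. In addition, Eq.~\eqref{eq:G} gives $\cG_u[e]=\cG_v[e]+2(v-u)(Y\delta\kappa,f)$. Choosing $\lambda=\lambda_u(k)$ in Eq.~\eqref{eq:sum}, we arrive at the central identity
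\begin{equation}
\begin{split}
&\big(w,[\cH(k)+\lambda_u(k)\eta]w\big)\\
&\quad=\cG_u[e]+\tau^2\left\{\cG_v[h]-\frac{2(v-u)}{\ell}\langle\Im e^\dagger h\rangle\right\}.
\end{split}
\label{eq:master}
\end{equation}
It holds for every real $u$. On the fixed space~\eqref{eq:domain}, the right-hand side is an affine function of $\tau^2$.

\subsection{Proof of the criteria}
\label{subsec:proofs}

An open window implies $(f,L_+f)=\cG_u(f,0)>0$ for $f\neq0$. Together with regularity, this shows that $\cH(0)\geq0$ with only the two Goldstone modes in its kernel. The plane $k_x=0$ is therefore settled.

\textit{Criterion (a).} If $\sS(v)>0$, Eq.~\eqref{eq:sum} with $\lambda=0$ is a sum of two nonnegative terms. It vanishes only if $e$ and $o$ are both constant combinations of the zero modes. In that case $I_0(e)=0$ forces $e=0$. Equation~\eqref{eq:bc} then gives $r'=0$, and hence $o=0$. Thus $\cH(k)>0$ for $0<k\leq k_1$.

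If $\sS(v)$ has a negative eigenvalue, Eq.~\eqref{eq:GS} provides $f$ and $\delta\kappa$ with $\cG_v(f,\delta\kappa)<0$. The trial vector $a=kf$, $b=Y\delta\kappa$ gives
\begin{equation}
(w,\cH(k)w)=k^2\cG_v(f,\delta\kappa)+\tfrac12k^4(f,f)\,,
\end{equation}
which is negative for small $k$.

\textit{Criterion (b).} For $u=v$ the right-hand side of Eq.~\eqref{eq:master} is $\cG_v[e]+\tau^2\cG_v[h]$. Take any $h\neq0$ with $R_0(h)=I_\ell(h)=0$. Set $e=h-Z\alpha$, with $\alpha$ chosen so that $I_0(e)=0$. This pair satisfies Eq.~\eqref{eq:domain} and has $\cG_v[e]=\cG_v[h]$. Positivity at $k_*$ therefore implies $\cG_v[h]>0$. The form thus cannot decrease as $\tau$ grows, and $\cH(k)>0$ for $k_*\leq k<k_1$.

At $k=k_1$, Eq.~\eqref{eq:bc} reduces to $R_\ell(e)=I_\ell(o)=0$. Then $\cG_v[o]>0$ for $o\neq0$ by what we have just shown. Also $\cG_v[e]>0$ for $e\neq0$, because the pair $(e,0)$ satisfies Eq.~\eqref{eq:domain}. Equation~\eqref{eq:sum} gives $\cH(k_1)>0$.

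\textit{Criterion (c).} By Eq.~\eqref{eq:check}, the form~\eqref{eq:master} is positive definite at $\tau=\tan k_*\ell$. At $\tau=0$ it equals $\cG_u[e]\geq0$. Being affine in $\tau^2$, it is positive definite in between. So, for $u$ in the window,
\begin{equation}
\begin{split}
&\cH(k_*)+\lambda_u(k_*)\eta>0\\
&\;\Longrightarrow\;\cH(k)+\lambda_u(k)\eta>0\quad\text{for }0<k\leq k_*\,.
\end{split}
\label{eq:interp}
\end{equation}
Criterion (b) covers $k\geq k_*$. Properties 1) and 2) of Sec.~\ref{subsec:bogo} then show that the whole spectrum is real.

\textit{Criterion (d).} Consider an energetically stable stripe. A null vector of $\cH(k)$ yields a Floquet solution of a fixed system of four linear second-order differential equations. Such a system has at most eight Floquet multipliers. Hence $\cH(k_*)>0$ for some $k_*\in(0,k_1)$, and $\omega_1(\pm k_*)$ stay bounded away from zero for nearby stripes. It remains to show that nearby open windows contain a velocity arbitrarily close to $v$.

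By (a), the reference stripe has $\sS(v)\geq0$. If its window is open, it contains points arbitrarily close to $v$, and each of them stays in the window under small changes of the parameters. Otherwise $v$ is the only velocity with $\sS(u)\geq0$. Nearby windows are uniformly bounded, so by continuity they can accumulate only at $v$. In both cases Eq.~\eqref{eq:check} holds in a neighborhood.

\textit{Criterion (e).} At $\vartheta=\pi/2$, Eq.~\eqref{eq:sound} says that $c^2$ is an eigenvalue of $\sN^{1/2}\sM\sN^{1/2}$. A negative eigenvalue of $\sM$ thus gives an imaginary $c$.

For $\sM>0$ put $c=z\cos\vartheta$. Equation~\eqref{eq:sound} then says that $\tan^2\vartheta$ is an eigenvalue of
\begin{equation}
\sT(z)=\sN^{-1/2}\left[(\sB-z)^T\sM^{-1}(\sB-z)-\sK\right]\sN^{-1/2}.
\label{eq:T}
\end{equation}
For a closed window, the larger eigenvalue $T_1(z)$ is positive for all real $z$. It diverges at infinity, so it has a positive minimum at some $z_0$. The degeneracy excluded in (e) is that the two eigenvalues of $\sT(z_0)$ coincide.

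Otherwise $T_1$ is analytic near $z_0$. Since $\sT''>0$, second-order perturbation theory for the top eigenvalue gives $T_1''(z_0)>0$. For $\tan^2\vartheta$ slightly below $T_1(z_0)$, the equation $T_1(z)=\tan^2\vartheta$ therefore has two nonreal roots near $z_0$. These are growing sound waves.

\section{Explicit thresholds}
\label{sec:limits}

We now return to the zero-current stripes of Ref.~\cite{MS}, with $|s_p|<1$ and positive $G_{dd}=g_{dd}\bar n$ and $G_{ss}=g_{ss}\bar n$. We establish their existence and determine their stability for weak Raman coupling (Sec.~\ref{subsec:raman}) and for weak interactions (Sec.~\ref{subsec:dilute}). Each statement holds when the small parameter is below a positive bound that depends on the other parameters.

\subsection{Weak Raman coupling}
\label{subsec:raman}

At $\Omega_R=0$ the state~\eqref{eq:ansatz} is a uniform mixture. Its densities are $n_{\uparrow,\downarrow}=(\bar n\pm\bar s)/2$, its flow velocities are $k_{\uparrow,\downarrow}=k_c\pm(k_1-k_R)$, and
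\begin{equation}
\bar\varepsilon^{(0)}=\frac12\Big(\sum_\sigma n_\sigma k_\sigma^2+g_{dd}\bar n^2+g_{ss}\bar s^2+\delta_R\bar s\Big)\,.
\label{eq:eos0}
\end{equation}
Zero currents mean $k_c=0$ and $k_1=k_R$, so that
\begin{equation}
\mu_s=k_Rv=G_{ss}s_p+\delta_R/2\,.
\end{equation}
Here $\sB=0$, and the window is $(-c_-,c_-)$, where
\begin{equation}
c_\pm^2=\frac{G_{dd}+G_{ss}\pm\sqrt{(G_{dd}-G_{ss})^2+4G_{dd}G_{ss}s_p^2}}{2}
\end{equation}
are the eigenvalues of $\sM\sK$.

The positive-norm frequencies at quasimomentum $k$ are $E_\pm(p_j)-vp_j$, with $p_j=k+2jk_R$, $j$ an integer, and
\begin{equation}
E_\pm(p)=|p|\sqrt{c_\pm^2+p^2/4}\,.
\end{equation}
The state is regular if the modes with $k=0$ and $j\neq0$ have positive frequency. Since $E_-(p)/|p|$ increases with $|p|$, this means $v^2<c_-^2+k_R^2$, which we assume.

By Appendix~\ref{app:family}, the mixture then continues to a regular zero-current stripe that is analytic in $\Omega_R$. In particular, the perturbative series of Ref.~\cite{MS} has a nonzero radius of convergence. The edges of the window shift at order $\Omega_R^2$, by an amount that follows from Eq.~\eqref{eq:eos2}.

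\textit{Energetic threshold.} By (a), the stripe is energetically stable for $|v|<c_-$ and unstable for $|v|>c_-$. At $\delta_R=0$ the threshold is the smaller root in $s_p^2$ of $(G_{dd}-v^2)(G_{ss}-v^2)=G_{dd}G_{ss}s_p^2$, namely
\begin{equation}
s_{p,\mathrm{en}}^2=\frac{2}{\beta+\sqrt{\beta^2-G_{ss}^3/(E_R^2G_{dd})}}\,,
\label{eq:sen}
\end{equation}
with $\beta=1+(G_{ss}/2E_R)(1+G_{ss}/G_{dd})$. For the interactions of Ref.~\cite{MS}, $G_{dd}=1.2E_R$ and $G_{ss}=0.32E_R$, this gives $s_{p,\mathrm{en}}\approx0.914$. The value lies between the stable case $s_p=0.5$ and the unstable case $s_p=0.95$ reported there at $\Omega_R=E_R$.

\textit{Dynamical stability.} We next show that the stripe is dynamically stable if $|\mu_s|<E_-(k_R)$, that is, if
\begin{equation}
|v|<v_{\mathrm{dyn}}=\sqrt{c_-^2+k_R^2/4}\,.
\label{eq:vdyn}
\end{equation}
At $\Omega_R=0$ and $0<k\leq k_R$, one has $\cH(k)+\lambda\eta>0$ exactly when
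\begin{equation}
|\lambda-vp_j|<E_-(p_j)\quad\text{for all }j\,.
\label{eq:intervals}
\end{equation}
These intervals for $\lambda$ intersect pairwise. Indeed, $E_-$ is even and convex, so for $j\neq l$
\begin{equation}
E_-(p_j)+E_-(p_l)\geq2E_-\big((j-l)k_R\big)>|v|\,|p_j-p_l|\,.
\end{equation}
Only finitely many of the intervals restrict $\lambda$, because $E_-$ grows quadratically. They therefore have a common point.

Moreover, $\lambda=\lambda_0(k_*)$ satisfies Eq.~\eqref{eq:intervals} for a small enough $k_*$. For $j=0$ this is because $\lambda_0(k)-vk=O(k^3)$, and for $j\neq0$ it follows from regularity.

By compactness, the strict inequalities on $k_*\leq k\leq k_R$ persist at small $\Omega_R$, with $k/k_1$ held fixed. Equation~\eqref{eq:interp} covers $k<k_*$, where a continuity argument would fail because the gap closes. The whole spectrum is thus real. For $\delta_R=0$ and $G_{ss}\leq E_R$, Eq.~\eqref{eq:vdyn} holds at every imbalance.

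\textit{Zone-edge instability.} The bound~\eqref{eq:vdyn} is sharp. For $|v|>v_{\mathrm{dyn}}$ there is a $k_\perp>0$ such that
\begin{equation}
E_-\Big(\sqrt{k_R^2+k_\perp^2}\Big)=|\mu_s|\,.
\label{eq:res}
\end{equation}
Take $\mu_s>0$. The Raman transfer of one atom between the two condensates releases energy $2\mu_s$ and momentum $2k_R$. It can now create two excitations with momenta $(k_R,\pm\vec k_\perp)$. As shown in Appendix~\ref{app:pair}, these modes acquire the frequencies
\begin{equation}
\omega=\pm\mi|\Gamma|+O(\Omega_R^2)\,.
\end{equation}
The amplitude $\Gamma$, given in Eq.~\eqref{eq:Gamma}, is proportional to $\Omega_R$. It vanishes only on a set of parameters of measure zero.

This instability occurs while the window is open and all sound velocities are real, so hydrodynamics cannot detect it. It lies outside the parameter range explored in Ref.~\cite{MS}. The mechanism is related to the pair-creation instability of flow in an optical lattice~\cite{Wu2001} and to the collisional decay of excited dressed states~\cite{Zhang2013}.

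\subsection{Weak interactions}
\label{subsec:dilute}

Let $\delta_R=0$ and $y=\Omega_R/4E_R\in(0,1)$, and let both couplings be of order $g\to0$ at a fixed ratio. At $g=0$ we populate the two single-particle minima, located at $\pm k_R\sqrt{1-y^2}$. Then $L_+=L_-\geq0$, with kernel spanned by $Y_d$ and $Y_s$, so the state is regular. The curvature of the dispersion gives $\sK=(1-y^2)\sN>0$. By Appendix~\ref{app:family}, a zero-current stripe therefore exists for small $g$, with $\sB=O(g)$ and $v=O(g)$.

The spinors of the two minima have overlap $y$ and polarizations $\pm\sqrt{1-y^2}$, and $\sigma_z$ does not couple them. First-order perturbation theory gives the familiar couplings of the dressed mixture~\cite{Ho2011,Li2012},
\begin{equation}
\sM=\operatorname{diag}\left[g_{dd}\Big(1+\frac{y^2}{2}\Big),\;g_{ss}(1-y^2)-\frac{g_{dd}y^2}{2}\right],
\end{equation}
up to $O(g^2)$. The matrix in Eq.~\eqref{eq:landau} differs from $\sM$ only at order $g^2$. By (a), the traveling stripe is energetically and dynamically stable at all $\vec k$ if
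\begin{equation}
\Omega_R<4E_R\sqrt{\frac{2g_{ss}}{g_{dd}+2g_{ss}}}\,.
\end{equation}
By (e), it is dynamically unstable if the inequality is reversed. The known low-density boundary of the stripe ground state~\cite{Ho2011,Li2012} is thus also the stability boundary of traveling stripes at every fixed imbalance.

\section{Experimental perspectives}
\label{sec:exp}

The edges of the window are the velocities of the two spin sound waves along $x$. They could be measured by Bragg spectroscopy, which has already been applied to the uniform phases of this system~\cite{Khamehchi2014,Ji2015}. According to (a), comparing them with the fringe velocity is enough to establish energetic stability against all modes.

At weak Raman coupling, the zone-edge instability requires $|\mu_s|>E_R$. This is hard to reach with spin-dependent interactions alone. It can instead be reached with a Raman detuning, which is how the fringes were set in motion in Ref.~\cite{Li2017}. The threshold is
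\begin{equation}
|\delta_R+2G_{ss}s_p|=2\sqrt{E_R(E_R+2c_-^2)}\,.
\end{equation}
Its signature would be the emission of pairs with opposite transverse momenta, on a ring whose radius is fixed by Eq.~\eqref{eq:res}.

\section{Conclusions}
\label{sec:concl}

We have shown that the equation of state decides the energetic stability of regular spin-orbit-coupled stripes at all wavelengths and in all directions. The threshold is given by Eq.~\eqref{eq:landau}. Beyond it, an open window and the inequality~\eqref{eq:check} ensure dynamical stability, while a closed window generically implies instability. At weak Raman coupling, the critical fringe velocities for the two instabilities are $c_-$ and $(c_-^2+k_R^2/4)^{1/2}$. The derivation of the criteria uses only that the interaction energy is a smooth local function of the two spin densities, so they also hold for unequal intraspecies couplings.

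Three questions remain open. We have proved that regular stripes exist in two limits and can be continued as long as they stay regular, but we have not determined their full domain of existence. Condition~\eqref{eq:check} is sufficient but not necessary, and we do not know the general threshold of the finite-wavelength dynamical instability. Finally, our analysis does not tell whether unstable stripes end up in plane-wave domains, as conjectured in Ref.~\cite{MS}.

\appendix

\section{Families of regular stripes}
\label{app:family}

Consider Eq.~\eqref{eq:stat}, together with the two constraints on $\rho$, as equations for the real $\psi_m$'s and for $(\mu_d,\mu_s)$. They define a map from sequences with $\sum_mm^4|\psi_m|^2<\infty$ to square-summable ones. This map is analytic in the unknowns and in all parameters. Its linearization is
\begin{equation}
(f,\delta\mu)\mapsto\big(L_+f-Y\delta\mu,\;2(Y_i,f)\big)\,,
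\end{equation}
a Fredholm operator of index zero.

An element of its kernel has $(Y_i,f)=0$ and $(f,L_+f)=0$. Regularity then gives $f=0$ and $\delta\mu=0$. The implicit function theorem yields a locally unique solution, analytic in $\rho$, $\kappa$, $\Omega_R$, $\delta_R$, and the couplings. Nearby solutions are again regular. If $\sK$ is invertible, the zero-current conditions determine $\kappa$ analytically as well.

To prove Eq.~\eqref{eq:GS}, note that a change $\delta\kappa$ shifts the momentum of the $m$th harmonic by $\delta k_c+m\,\delta k_1$. It leaves the interaction energy unchanged. The second-order variation of the functional~\eqref{eq:grand}, at fixed $\mu_d$ and $\mu_s$, is therefore $\cG_0(f,\delta\kappa)$.

Along the family, this variation equals the quadratic term in the Taylor expansion of $\bar\varepsilon$. The second-order change of $\psi$ does not contribute, by stationarity. The first-order change $f$ obeys
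\begin{equation}
L_+f+DY\delta\kappa=Y\delta\mu\,.
\end{equation}
This is the condition for $f$ to be a stationary point of $\cG_0$ at fixed $\delta\rho$, and by regularity that point is the minimum. This proves Eq.~\eqref{eq:GS} for $u=0$. The general case follows from $\cG_u=\cG_0-u\,\delta\kappa\cdot\delta\rho$.

\section{Long-wavelength limit}
\label{app:sound}

In this appendix $k=|\vec k|$. We set $\omega+vk_x=ck$, $a=kf$, and $b=Y\theta+k^2\tilde b$, with $\tilde b$ orthogonal to $Y_d$ and $Y_s$. Since $L_-Y_i=0$, the Bogoliubov equations become
\begin{subequations}
\begin{align}
(L_++k^2/2)f&=(c-D\cos\vartheta)(Y\theta+k^2\tilde b)\,,\label{eq:lw1}\\
(L_-+k^2/2)\tilde b&=(c-D\cos\vartheta)f-\tfrac12Y\theta\,.\label{eq:lw2}
\end{align}
\end{subequations}
Project both equations on the orthogonal complement of $Y_d$ and $Y_s$. At $k=0$ this gives a triangular system for the orthogonal part of $f$ and for $\tilde b$. Its diagonal blocks are invertible by regularity. The system can thus be solved for small $k$, uniformly for bounded complex $c$.

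What remains is a $4\times4$ linear system for $\delta\rho_i=2(Y_i,f)$ and $\theta$, analytic in $c$ and $k^2$. At $k=0$, Eq.~\eqref{eq:lw1} and the projection of Eq.~\eqref{eq:lw2} on the $Y_i$'s are the stationarity conditions of
\begin{equation}
\cG_0(f,\theta\cos\vartheta)-c\,\theta\cdot\delta\rho+\tfrac12\sin^2\vartheta\;\theta^T\sN\theta\,,
\end{equation}
extended bilinearly to complex arguments. By Eq.~\eqref{eq:GS}, eliminating the orthogonal part of $f$ gives the matrix in Eq.~\eqref{eq:sound}. Its determinant is a monic quartic in $c$. By Hurwitz's theorem, each of its roots is a limit of zeros of the determinant at finite $k$.

\section{Pair-creation amplitude}
\label{app:pair}

Near the mixture~\eqref{eq:eos0} we write $\psi_{\uparrow,\downarrow}=\me^{\pm\mi k_1x}(\sqrt{n_{\uparrow,\downarrow}}+\varphi_{\uparrow,\downarrow})$. Let $\sG_{\sigma\sigma'}=g_{\sigma\sigma'}\sqrt{n_\sigma n_{\sigma'}}$, with $g_{\sigma\sigma}=g_{dd}+g_{ss}$ and $g_{\uparrow\downarrow}=g_{dd}-g_{ss}$. The eigenvalues of $\sG$ are $c_\pm^2$. The Raman energy density and the cubic part of the interaction are
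\begin{subequations}
\label{eq:vertices}
\begin{align}
&\frac{\Omega_R}{2}(\sqrt{n_\downarrow}+\varphi_\downarrow^*)(\sqrt{n_\uparrow}+\varphi_\uparrow)\,\me^{2\mi k_1x}+\mathrm{c.c.}\,,\\
&\sum_\sigma n_\sigma^{-1/2}\,[\sG(\varphi+\varphi^*)]_\sigma\,|\varphi_\sigma|^2\,.
\end{align}
\end{subequations}

To first order in $\Omega_R$, the stripe has $\varphi=P\cos2k_1x+\mi Q\sin2k_1x$ with real spinors $P$ and $Q$. With $X=(P,Q)^T$, its second-order energy is $X^T\Lambda X/2+\Omega_R\,d^TX/2$, where
\begin{equation}
\Lambda=\begin{pmatrix}2k_1^2+2\sG&-\nu\\-\nu&2k_1^2\end{pmatrix}.
\end{equation}
Here $d=(\sqrt{n_\downarrow},\sqrt{n_\uparrow},-\sqrt{n_\downarrow},\sqrt{n_\uparrow})^T$, $\nu=\operatorname{diag}(2\mu_s-2k_1k_\sigma)$, and $\mu_s=\partial\bar\varepsilon^{(0)}/\partial\bar s$. Thus $X=-\Omega_R\Lambda^{-1}d/2$ and
\begin{equation}
\bar\varepsilon(\rho,\kappa)=\bar\varepsilon^{(0)}-\frac{\Omega_R^2}{8}\,d^T\Lambda^{-1}d+O(\Omega_R^4)\,.
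\label{eq:eos2}
\end{equation}
At zero currents and zero detuning, this reduces to the second-order energy of Ref.~\cite{MS}, with $\det\Lambda=16D_1$ in the notation used there.

We now set the currents to zero and take $\mu_s>0$, the other sign being related by symmetry. We add to $\varphi$ the two resonant modes,
\begin{equation}
\xi\sum_{j=1,2}\left(U\beta_j\me^{\mi\vec p_j\cdot\vec r}+V\beta_j^*\me^{-\mi\vec p_j\cdot\vec r}\right),
\end{equation}
where $\vec p_{1,2}=(k_R,\pm\vec k_\perp)$ and $\xi$ is the real unit eigenvector of $\sG$ with eigenvalue $c_-^2$. By Eq.~\eqref{eq:res}, their kinetic energy is $\epsilon=(c_-^4+\mu_s^2)^{1/2}-c_-^2$. The Bogoliubov amplitudes obey
\begin{equation}
U^2-V^2=1\,,\quad(U+V)^2=\frac{\epsilon}{\mu_s}\,,\quad2UV=-\frac{c_-^2}{\mu_s}\,.
\label{eq:UV}
\end{equation}

At $\Omega_R=0$ both modes have zero frequency in the comoving frame. All other positive-norm modes at the same quasimomenta have positive frequency, because $v^2<c_-^2+k_R^2$ and $c_+>c_-$ (we exclude the special case $c_+=c_-$). First-order degenerate perturbation theory therefore involves only these two modes.

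The first-order perturbation carries momentum $\pm2k_R\hat{\vec e}_x$. It thus contributes to their energy only the term $\Gamma\beta_1^*\beta_2^*+\mathrm{c.c.}$ Collecting this term from Eqs.~\eqref{eq:vertices}, we find
\begin{equation}
\begin{split}
\Gamma={}&\Omega_RUV\xi_\uparrow\xi_\downarrow+\sum_\sigma\frac{\xi_\sigma^2}{\sqrt{n_\sigma}}\Big\{2UV(\sG P)_\sigma\\
&+c_-^2\left[(U+V)^2P_\sigma+Q_\sigma\right]\Big\}\,.
\end{split}
\end{equation}
With Eq.~\eqref{eq:UV} this becomes
\begin{equation}
\Gamma=\frac{c_-^2}{\mu_s}\bigg\{\sum_\sigma\frac{\xi_\sigma^2}{\sqrt{n_\sigma}}\left[(\epsilon-\sG)P+\mu_sQ\right]_\sigma-\frac{\Omega_R}{2}\xi_\uparrow\xi_\downarrow\bigg\}.
\label{eq:Gamma}
\end{equation}
The equations of motion $\mi\dot\beta_{1,2}=\Gamma\beta_{2,1}^*$ give the growth rate $|\Gamma|$.

For $g_{\uparrow\downarrow}=0$ and $s_p>0$ one has $\xi=(0,1)^T$, and
\begin{equation}
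\Gamma=-\Omega_R\frac{c_-^2}{\mu_s}\sqrt{\frac{n_\uparrow}{n_\downarrow}}\;
\frac{(\epsilon+\mu_s)(2E_R+\mu_s)-2E_Rc_-^2}{E_-^2(2k_R)-4\mu_s^2}\,.
\end{equation}
This is nonzero whenever $c_-^2\leq\mu_s$. At any fixed $\delta_R$, the product $\Gamma\det\Lambda/\Omega_R$ is a real-analytic function of $G_{dd}$, $G_{ss}$, and $s_p$ on the connected set where $\mu_s>0$ and $c_+>c_-$. Since it is not identically zero, its zeros have measure zero.

\end{document}
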